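\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0pt}{-12pt}{-5pt}{\normalsize\bf}}
\makeatother

\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\poly}{\mathsf{poly}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\ex}[1]{\langle #1 \rangle}

\title{Guided ground energy estimation\\ at constant absolute precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the guided local Hamiltonian problem of Gharibian and Le Gall~\cite{GL23}, one is given a local Hamiltonian on $n$ qubits or fermionic modes and a state with overlap at least $\chi$ with its ground space, and must estimate the ground energy to within $\epsilon$. The problem is $\BQP$-hard for inverse polynomial $\epsilon$, and classically easy when $\epsilon$ is a constant fraction of the total interaction strength. Constant absolute error lies between these regimes.

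Suppose that the guiding state is a product state or a fermionic Gaussian state, such as a Hartree--Fock state, and that the terms acting on any one site have total strength at most $g$. We give a deterministic classical algorithm running in time $n^{O(\tau)}$, where $\tau=1+(g/\epsilon)\ln^2(e/\chi)$. For qubit Hamiltonians of bounded degree, $n\cdot 2^{O(\tau)}$ operations suffice. At constant absolute precision this is polynomial for every constant overlap and quasi-polynomial for every inverse polynomial overlap. The closest earlier algorithm, due to Zhang, Wu and Yuan~\cite{ZWY24}, reaches arbitrary constant precision only above a fixed overlap threshold.

The proof uses the slowly growing test functions of De, Saks and Tang~\cite{DST16}, together with a new tail bound for the energy of the guiding state that does not depend on $n$.
\end{abstract}

\section{Introduction}

\subsection{Background and Our Result}

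Computing ground energies is among the most frequently proposed uses of a quantum computer. The usual procedure prepares a simple trial state, typically a Hartree--Fock state, and runs phase estimation on it. Whether this gives an exponential advantage is a matter of debate~\cite{LLZ23}. Gharibian and Le Gall~\cite{GL23} formalized the task as the \emph{guided local Hamiltonian problem}. An instance consists of the following.
\begin{itemize}
\item A Hamiltonian $H=\sum_a h_aO_a$. Either $H$ acts on $n$ qubits and each $O_a$ is a Pauli string on at most $k$ qubits, or $H$ acts on $n$ fermionic modes and each $O_a$ is a product of an even number, at most $k$, of Majorana operators.
\item A unit vector $\psi$, called the guiding state, and a number $0<\chi\le 1$. We are promised that the \emph{overlap} $\Vert\Pi\psi\Vert$ is at least $\chi$, where $\Pi$ projects onto the ground space of $H$.
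\end{itemize}
The task is to estimate the least eigenvalue $E_0$ of $H$ to within $\epsilon$. Throughout, $k$ is a constant, and $O(\cdot)$ may depend on it.

Since $H$ can be rescaled, $\epsilon$ needs a unit. We use the \emph{local strength} $g$, which is the maximum, over all qubits or Majorana operators, of the sum of $|h_a|$ over the terms containing it. For the Heisenberg and Hubbard models, and for any model with summable couplings, $g$ is a constant while $\Vert H\Vert$ grows linearly in $n$. Asking for a fixed absolute error, as one does in chemistry, then means that $g/\epsilon$ is a constant.

A quantum computer that can prepare $\psi$ solves the problem in time $\poly(n,g/\epsilon,1/\chi)$. Gharibian and Le Gall proved that the problem is $\BQP$-hard for inverse polynomial $\epsilon$, even when $\psi$ is a \emph{subset state}, that is, a uniform superposition of polynomially many given basis states. Cade et al.~\cite{CFG23} extended this to $2$-local Hamiltonians and to overlap $1-1/\poly(n)$.

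On the classical side, \cite{GL23} achieves error $\delta\Vert H\Vert$ in polynomial time for constant $\delta$ and $\chi$, given sampling access to $\psi$. Le Gall~\cite{LeG24} achieves error $\delta\sum_a|h_a|$ in time $\poly(n,1/\chi)$ for constant $\delta$. Both errors grow with the size of the system, and at constant absolute error both running times are exponential in a power of $n$. Wu, Zhang and Yuan~\cite{WZY24} approached absolute error through the simulation of short-time dynamics on two-dimensional lattices. Zhang, Wu and Yuan~\cite{ZWY24} applied the cluster expansion to imaginary time evolution. Their algorithm has limited accuracy for general overlap, and reaches arbitrary constant accuracy when the overlap exceeds a fixed threshold. This leaves open whether constant absolute precision is classically attainable for every constant overlap, and whether it becomes $\BQP$-hard when the overlap is inverse polynomial.

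We answer both questions for the standard guiding states. Call $\psi$ a \emph{mean-field state} if it is a product state of qubits or a pure Gaussian state of fermions. The second class contains all Slater determinants and BCS states, however delocalized their orbitals. A qubit Hamiltonian has \emph{bounded degree} if each qubit occurs in $O(1)$ terms.

\begin{theorem}\label{thm:main}
Let $\tau=1+(g/\epsilon)\ln^2(e/\chi)$. There is a deterministic classical algorithm that, given $H$, a mean-field state $\psi$, and $\chi,\epsilon>0$, outputs a number $\widetilde E\ge E_0$. If the overlap is at least $\chi$, then $\widetilde E\le E_0+\epsilon$. The algorithm uses $n^{O(\tau)}$ arithmetic operations, and $n\cdot2^{O(\tau)}$ if $H$ is a qubit Hamiltonian of bounded degree.
\end{theorem}

No spectral gap and no lattice geometry are assumed.

\begin{corollary}\label{cor:subset}
Let $\psi$ be given as a linear combination of $\poly(n)$ mean-field states with coefficients of size at most $\poly(n)$, for instance as a subset state. If the overlap is at least $1/\poly(n)$, then $E_0$ can be estimated to within $\epsilon$ with $\exp(O((1+g/\epsilon)\log^3n))$ operations. For qubit Hamiltonians of bounded degree, $\log^3n$ can be replaced by $\log^2n$.
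\end{corollary}

This locates the precision at which the problem for subset states becomes $\BQP$-hard. For any fixed $\delta>0$ it is hard at $g/\epsilon=n^\delta$, as one sees by adding idle qubits to the instances of~\cite{GL23}. At $g/\epsilon=n^{o(1)}$ it is not hard unless $\BQP$ can be simulated in time $2^{n^{o(1)}}$. At constant $g/\epsilon$ it is not hard unless $\BQP$ can be simulated in quasi-polynomial time.

The algorithm is the Lanczos method, run on the moments of $H$. This procedure has long been used as a heuristic~\cite{HW84,Hol93}, and our contribution is its analysis. Let $E_t$ be the least energy of a nonzero vector $\ell(H)\psi$, over all real polynomials $\ell$ of degree at most $t$. The classical convergence bounds~\cite{Saa80} depend on $\Vert H\Vert$. The following bound does not.

\begin{theorem}\label{thm:krylov}
There is a constant $C=C(k)$ such that, if $\psi$ is a mean-field state with overlap at least $\chi$, then for all $t\ge1$,
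$$
E_t-E_0\le \frac{C\,g\,\ln^2(e/\chi)}{t}.
$$
If $H$ has no eigenvalue in $(E_0,E_0+\Delta)$ and $0<\epsilon\le\Delta$, then $E_t-E_0\le\epsilon$ whenever $t\ge C(g/\Delta)\ln^2(e\Delta/(\chi\epsilon))$.
\end{theorem}

By the second part, if $g/\Delta$ is constant then even inverse polynomial precision is attainable in quasi-polynomial time.

We note three limitations. First, for inverse polynomial overlap we obtain quasi-polynomial time and not polynomial time. Appendix~\ref{app:tight} shows that the first bound of Theorem~\ref{thm:krylov} is tight up to the constant, but this does not exclude a faster algorithm of another kind. Second, guiding states given only by sampling access are not covered. Third, $g$ grows with $n$ for the unscreened Coulomb interaction, and our constants are large, so we make no claim about practical molecular calculations.

\subsection{Preliminaries}

We write $\ex{X}=\langle\psi|X|\psi\rangle$ and set
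$$
L=\ln(e/\chi)\ge1,\qquad G=H-E_0\succeq0,\qquad \mu=\ex{G}.
$$
Let $\nu$ be the spectral measure of $G$ in the state $\psi$, so that $\ex{f(G)}=\int f\,d\nu$. It is a probability measure on $[0,\infty)$, and the promise says that $\nu(\{0\})\ge\chi^2$.

Adding a multiple of the identity to $H$ only shifts all energies. We may therefore assume that no $O_a$ is the identity, and then $\Vert H\Vert\le2ng$. We also assume $n\ge2$ and $g>0$. A product state is specified by its Bloch vectors and a Gaussian state by its covariance matrix. Inputs are rational and all arithmetic is exact. The numbers that occur have length polynomial in $\tau$ and the input length.

\subsubsection{Gaussian states and normal ordering}
Let $c_1,\dots,c_{2n}$ be the Majorana operators, and let $c_S$ be the product of the $c_p$, $p\in S$, in increasing order. A pure state $\psi$ is Gaussian if it is annihilated by canonical annihilation operators $d_1,\dots,d_n$ that are linear in the $c_p$. The operator $\N=\sum_jd_j^\dagger d_j$ counts excitations above $\psi$. We write $P_r$ for the projection onto $\N\le r$, which is zero for $r<0$.

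Write $c_p=b_p+b_p^\dagger$ with $b_p=\sum_ju_{pj}d_j$. The $b_p$ anticommute with one another and annihilate $\psi$, and $b_pb_q^\dagger+b_q^\dagger b_p=\Gamma_{pq}$, where $\Gamma=uu^*$. The real $2n\times2n$ matrix $[\mathrm{Re}\,u,\ \mathrm{Im}\,u]$ is orthogonal, so $\Gamma_{pp}=1$ and $u^*u=2I$. Consequently
\begin{equation}\label{eq:frame}
\Vert b_p\Vert\le1,\qquad \Vert\Gamma\Vert=2,\qquad \sum_pb_p^\dagger b_p=2\N .
\end{equation}
For $A\subseteq[2n]$, let $b_A^\dagger$ be the product of the $b_p^\dagger$, $p\in A$, in increasing order, and let $b_A$ be its adjoint. Any factor of $b_A$ can be moved to the right at the cost of a sign, so
\begin{equation}\label{eq:onefactor}
\Vert b_A\phi\Vert\le\Vert b_p\phi\Vert\qquad\text{for all }p\in A\text{ and all vectors }\phi.
\end{equation}

We use Wick's theorem~\cite{Wic50} in the following form. A product of operators that are linear in the $b_p$ and $b_p^\dagger$ is a sum over all ways of contracting disjoint pairs of factors. A contraction of $X$ with a later factor $Y$ contributes $\ex{XY}$. The remaining factors are normal ordered, with creation operators on the left, and each term carries the sign of the permutation performed.

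\begin{proposition}\label{prop:normal}
Let $H$ be fermionic and $\psi$ Gaussian. Then
$$
H=\ex{H}+\sum_{A,B}v_{A,B}\,b_A^\dagger b_B,
$$
where $|A|+|B|$ is positive, even and at most $k$. Moreover, for every $p$,
$$
\sum_{A,B\,:\,p\in A\cup B}|v_{A,B}|\le3^kg .
$$
\end{proposition}
\begin{proof}
By Wick's theorem, $c_S=\sum\pm\ex{c_{S\setminus(A\cup B)}}\,b_A^\dagger b_B$, summed over the at most $3^k$ pairs of disjoint sets $A,B\subseteq S$. Each coefficient has modulus at most $1$, and vanishes unless $|S|-|A|-|B|$ is even. Now sum over the terms of $H$.
\end{proof}

\subsubsection{Qubits as fermions}
The next proposition lets us analyze only the fermionic case. It uses the familiar Majorana representation of a spin, as in~\cite{Kit06}.

\begin{proposition}\label{prop:qubits}
For every $k$-local qubit Hamiltonian of local strength $g$ and every product state, there are a $2k$-local fermionic Hamiltonian of local strength at most $g$ and a Gaussian state with the same $E_0$ and the same $\nu$.
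\end{proposition}
\begin{proof}
Give each qubit four Majorana operators $c_0,c_1,c_2,c_3$, and replace $X,Y,Z$ by $-ic_2c_3$, $-ic_3c_1$, $-ic_1c_2$. These satisfy the Pauli relations, and operators belonging to different qubits commute. Hence the Fock space factors as $(\mathbb C^2)^{\otimes n}\otimes\mathbb C^{2^n}$, and the new Hamiltonian is $H\otimes I$. After a rotation of $(c_1,c_2,c_3)$, the spin along the given Bloch vector is $-ic_1'c_2'$. The common $+1$ eigenvector of all the operators $-ic_1'c_2'$ and $-ic_3'c_0$ is Gaussian, and it has the form $\psi\otimes\xi$.
\end{proof}

\section{Proof Overview}

The measure $\nu$ has an atom at the origin, and we want to separate this atom from the rest of $\nu$. The statistics available to us are the low moments.

\begin{claim}\label{clm:brute}
The moments $\ex{H},\dots,\ex{H^m}$ can be computed with $n^{O(m)}$ operations.
\end{claim}
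\begin{proof}
Expand $H^j$ into $n^{O(j)}$ products of terms. Each product is a scalar multiple of one Pauli or Majorana string. The expectation of such a string is a product of Bloch coordinates or, up to a known phase, a Pfaffian of a submatrix of the covariance matrix.
\end{proof}

For bounded degree, M\"obius inversion over a small family of sets does much better. This is the linked cluster method, in the algorithmic form of Patel and Regts~\cite{PR17}; see also~\cite{WA23}. We include the proof in Section~\ref{sec:moments}.

\begin{claim}\label{clm:cluster}
If $H$ is a qubit Hamiltonian of bounded degree and $\psi$ is a product state, then $\ex{H},\dots,\ex{H^m}$ can be computed with $n\cdot2^{O(m)}$ operations.
\end{claim}

The moments determine $E_t$.

\begin{corollary}\label{cor:ritz}
For $t\ge1$, a number in $[E_t,E_t+\epsilon]$ can be computed with $n^{O(t)}+\poly(t)\log(2+ng/\epsilon)$ operations. In the setting of Claim~\ref{clm:cluster}, the first term can be replaced by $n\cdot2^{O(t)}$.
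\end{corollary}
\begin{proof}
Compute the moments of order at most $2t+1$. If $\ell(x)=\sum_{i\le t}\ell_ix^i$, then
$$
\ex{\ell(H)(H-E)\ell(H)}=\sum_{i,j\le t}\ell_i\ell_j\big(\ex{H^{i+j+1}}-E\ex{H^{i+j}}\big).
$$
So $E\le E_t$ exactly when this quadratic form is positive semidefinite, which Gaussian elimination decides in $\poly(t)$ operations. Since $|E_t|\le2ng$, binary search finishes the proof.
\end{proof}

It remains to exhibit a polynomial $\ell$ of low degree for which $\ell(G)\psi$ has small energy. The polynomial may depend on $E_0$, because the algorithm optimizes over all polynomials. We want $\ell(0)=1$, and we want $\int_{x\ge\epsilon}x\,\ell(x)^2\,d\nu$ to be at most about $\epsilon\chi^2$.

The obvious choice is a Chebyshev polynomial that is small on all of $[\epsilon,\Vert G\Vert]$. Its degree grows like $\sqrt{ng/\epsilon}$, which is far too large. One can shorten the interval with the known concentration bounds for product states~\cite{Kuw16,Ans16}. However, these confine $\nu$ only to a window of width about $g\sqrt n$, and the degree is still a power of $n$.

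We follow instead the strategy that De, Saks and Tang~\cite{DST16} used for noisy population recovery. They too must isolate an atom at the origin. A filter of Lovett and Zhang~\cite{LZ15} makes the mass of the other points decay exponentially with their distance, at a rate that may be very small. Exact M\"obius inversion gives a test function that vanishes on the nearby points, but it grows too quickly for this decay. Their key idea is to let the test function be merely small on the nearby points. With the robust local inverse of Moitra and Saks~\cite{MS13}, its rate of growth can then be pushed below any prescribed constant, and the decay takes care of the distant points.

For us the distance of a point is its energy above $E_0$. The following lemma, proved in Appendix~\ref{app:inverse}, is the corresponding local inverse. Its growth rate $\beta$ is ours to choose.

\begin{lemma}\label{lem:inverse}
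For every $\beta>0$ and all integers $q,t\ge1$, there is a real polynomial $\ell$ of degree at most $t$ such that $\ell(0)=1$ and
$$
\ell(x)^2\le e^{\beta x}\left(\frac{2q^2}{\beta\,t\,x}\right)^{q}\qquad\text{for all }x>0.
$$
\end{lemma}

Our main technical result supplies the decay. No filter is needed, because the promise itself forces it.

\begin{theorem}\label{thm:decay}
There is a constant $C_0=C_0(k)\ge1$ such that, if $\psi$ is a mean-field state with overlap at least $\chi$, then for $\beta=1/(C_0g)$,
$$
\int e^{\beta x}\,d\nu(x)\le e^{C_0L}.
$$
\end{theorem}

The proof, in Section~\ref{sec:decay}, has three steps. First, the positivity of $G$ implies that a state with $r$ excitations above $\psi$ has energy $O(\mu+gr)$. This gives the theorem with $1+\mu/g$ in place of $L$. Second, the part of $H$ that only creates excitations behaves like a bosonic creation operator, whose norm on $r$ excitations grows like $\sqrt r$. Such growth is compatible with the first step only if the variance of $\nu$ is $O(g\mu+g^2)$. Third, a matching bound on the higher central moments shows that an atom at distance $\mu$ from the mean has mass exponentially small in $\mu/g$. Hence $\mu=O(gL)$.

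We compare these two ingredients with their predecessors.
\begin{itemize}
\item In~\cite{DST16,MS13} the distances are integers, and a polynomially small error costs a polynomial factor. Energies are not integers, and Lemma~\ref{lem:inverse} needs degree of order $q^2$ to gain a factor $2^{-q}$. This is the source of the square in $\tau$.
\item The bounds in~\cite{Kuw16,Ans16} need no promise, but their width grows with $n$. Theorem~\ref{thm:decay} has width $gL$. It also covers Gaussian states with long-range correlations, since its proof uses no cluster expansion.
\item A large atom is known to force concentration for the Hamming weight of the output of a shallow circuit~\cite{BGL24}, and such atoms can now be estimated in polynomial time~\cite{CGN26}. There the observable is a sum of commuting projections, each of which vanishes on the atom. Here the terms do not commute and $H$ may be frustrated.
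\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}

We first deduce Theorem~\ref{thm:krylov} from Lemma~\ref{lem:inverse} and Theorem~\ref{thm:decay}. Let $\beta$ and $C_0$ be as in Theorem~\ref{thm:decay}.

\begin{claim}\label{clm:error}
Let $q,t\ge1$ be integers and put $w=8q^2/(\beta t)$. Then
$$
E_t-E_0\le w+w\cdot4^{-q}e^{(C_0+2)L}.
$$
If $H$ has no eigenvalue in $(E_0,E_0+w)$, the first term on the right can be dropped.
\end{claim}
\begin{proof}
Take $\ell$ from Lemma~\ref{lem:inverse}. The vector $\ell(G)\psi$ is a polynomial in $H$ of degree at most $t$ applied to $\psi$. Its squared norm is
$$
Z=\int\ell^2\,d\nu\ge\ell(0)^2\,\nu(\{0\})\ge e^{-2L}.
$$
Therefore
$$
E_t-E_0\le\frac1Z\int_{0<x<w}x\,\ell(x)^2\,d\nu+\frac1Z\int_{x\ge w}x\,\ell(x)^2\,d\nu .
$$
The first term is at most $w$, and it is zero if $\nu$ has no mass in $(0,w)$. For $x\ge w$, the lemma gives
$$
x\,\ell(x)^2\le x\,e^{\beta x}\Big(\frac{w}{4x}\Big)^q\le w\cdot4^{-q}e^{\beta x}.
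$$
By Theorem~\ref{thm:decay}, the second term is at most $w\cdot4^{-q}e^{C_0L}/Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:krylov}]
With $q=\lceil(C_0+2)L\rceil$, Claim~\ref{clm:error} gives
$$
E_t-E_0\le2w=16C_0gq^2/t=O(gL^2/t).
$$
For the second part, take $q=\lceil(C_0+2)L+\ln(\Delta/\epsilon)\rceil$. If $t\ge8C_0gq^2/\Delta$, then $w\le\Delta$, and the claim gives $E_t-E_0\le\Delta\cdot4^{-q}e^{(C_0+2)L}\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be the constant of Theorem~\ref{thm:krylov}. Choose an integer $t\ge2CgL^2/\epsilon$ with $t=O(\tau)$. Use Corollary~\ref{cor:ritz} to compute $\widetilde E\in[E_t,E_t+\epsilon/2]$. The variational principle gives $\widetilde E\ge E_0$, whether or not the promise holds. Under the promise, $E_t\le E_0+\epsilon/2$, so $\widetilde E\le E_0+\epsilon$. The bounds on the number of operations follow because $\log(2+ng/\epsilon)=O(\log n+\tau)$.
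\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subset}]
Write $\psi=\sum_j\alpha_j\psi_j$ with each $\psi_j$ a mean-field state. By the triangle inequality, some $\psi_j$ has overlap at least $\chi'=\chi/\sum_j|\alpha_j|\ge1/\poly(n)$. Run the algorithm of Theorem~\ref{thm:main} on every $\psi_j$ with parameter $\chi'$, and return the least output. Every output is at least $E_0$, and one of them is at most $E_0+\epsilon$.
\end{proof}

\section{Proof of Claim~\ref{clm:cluster}}\label{sec:moments}

We recall the statement.
\begin{claim*}
If $H$ is a qubit Hamiltonian of bounded degree and $\psi$ is a product state, then $\ex{H},\dots,\ex{H^m}$ can be computed with $n\cdot2^{O(m)}$ operations.
\end{claim*}

Let $\mathcal T$ be the set of terms of $H$, and join two terms by an edge if they share a qubit. This graph has $O(n)$ vertices and bounded degree. For $X\subseteq\mathcal T$, define the formal power series
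$$
F_X(z)=\log\Big\langle\exp\Big(z\sum_{a\in X}h_aO_a\Big)\Big\rangle,\qquad
\widehat F_X=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}F_Y .
$$
By M\"obius inversion, $F_{\mathcal T}=\sum_X\widehat F_X$. It suffices to compute $F_{\mathcal T}$ modulo $z^{m+1}$, since $\exp F_{\mathcal T}=\sum_j\ex{H^j}z^j/j!$. Two observations remove most of the sum.

First, the coefficient of $z^j$ in $F_{\mathcal T}$ is a homogeneous polynomial of degree $j$ in the variables $h_a$. We obtain $F_Y$ by setting the variables outside $Y$ to zero. Thus $\widehat F_X$ collects the monomials whose set of variables is exactly $X$, and it is divisible by $z^{|X|}$.

Second, suppose that $X=X_1\cup X_2$, where the two parts are nonempty and act on disjoint sets of qubits. Since $\psi$ is a product state, $F_Y=F_{Y\cap X_1}+F_{Y\cap X_2}$ for every $Y\subseteq X$. The alternating sum defining $\widehat F_X$ then vanishes.

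So only connected sets of size at most $m$ contribute. In a graph of bounded degree there are $n\cdot2^{O(m)}$ of these, and they can be listed within the same time bound by depth-first search from each vertex. Each acts on at most $km$ qubits, so $\widehat F_X$ modulo $z^{m+1}$ can be computed by matrix arithmetic in $2^{O(m)}$ operations. \qed

\section{Proof of Theorem~\ref{thm:decay}}\label{sec:decay}

By Proposition~\ref{prop:qubits}, we may assume that $H$ is fermionic and $\psi$ is Gaussian. Rescale $H$ so that $3^kg=1$. Proposition~\ref{prop:normal} then says that
\begin{equation}\label{eq:strength}
\sum_{A,B\,:\,p\in A\cup B}|v_{A,B}|\le1\qquad\text{for every }p.
\end{equation}
The monomial $b_A^\dagger b_B$ changes $\N$ by exactly $|A|-|B|$. Let $M$ be the sum of the terms in which $A$ and $B$ are both nonempty, and let $M_0$ be the part of $M$ with $|A|=|B|$. For even $j$ with $2\le j\le k$, put
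$$
R_j=\sum_{|A|=j}v_{A,\emptyset}\,b_A^\dagger,\qquad \sigma_j=\Vert R_j\psi\Vert .
$$
The terms with $A=\emptyset$ and $|B|=j$ add up to $R_j^\dagger$. Indeed, a polynomial in the $d_i$ is determined by its action on $\langle\psi|$, and $\langle\psi|H$ is the adjoint of $H|\psi\rangle$. Hence
\begin{equation}\label{eq:decomp}
G=\mu+V,\qquad V=M+\sum_j(R_j+R_j^\dagger).
\end{equation}

We begin with two estimates in terms of $\N$. Estimates of this kind are common in the bosonization of Fermi gases; see, for example,~\cite{BNP20}.

\begin{proposition}\label{prop:mixed}
For all vectors $\phi,\phi'$,
$$
|\langle\phi'|M|\phi\rangle|\le2\,\Vert\N^{1/2}\phi'\Vert\cdot\Vert\N^{1/2}\phi\Vert .
$$
The same bound holds for $M_0$.
\end{proposition}
\begin{proof}
By~\eqref{eq:onefactor}, $|\langle\phi'|b_A^\dagger b_B|\phi\rangle|\le\Vert b_{\min A}\,\phi'\Vert\cdot\Vert b_{\min B}\,\phi\Vert$. By~\eqref{eq:strength} and~\eqref{eq:frame},
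$$
\sum_{A,B\ne\emptyset}|v_{A,B}|\,\Vert b_{\min B}\,\phi\Vert^2\le\sum_p\Vert b_p\phi\Vert^2=2\Vert\N^{1/2}\phi\Vert^2,
$$
and likewise for $\phi'$. Apply the Cauchy--Schwarz inequality with weights $|v_{A,B}|$.
\end{proof}

\begin{proposition}\label{prop:boson}
Let $K=2\cdot3^k$. For every $j$ and every unit vector $\phi$,
$$
\Big|\,\Vert R_j\phi\Vert^2-\Vert R_j^\dagger\phi\Vert^2-\sigma_j^2\,\Big|\le K\,\langle\phi|\N|\phi\rangle .
$$
\end{proposition}
\begin{proof}
Write $R=R_j$ and $v_A=v_{A,\emptyset}$. For $I\subseteq A$, define the sign $\theta(I,A)$ by $b_A^\dagger=\theta(I,A)\,b_I^\dagger b_{A\setminus I}^\dagger$. If $|I|=|J|$, the complete contractions of $b_Ib_J^\dagger$ add up to the minor $\det\Gamma_{I,J}$. So for $|A|=|A'|=j$, Wick's theorem gives
$$
b_Ab_{A'}^\dagger=\sum_{s=0}^j(-1)^{j-s}\sum_{\substack{I\subseteq A,\ J\subseteq A'\\ |I|=|J|=s}}\theta(I,A)\,\theta(J,A')\,\det\Gamma_{I,J}\;b_{A'\setminus J}^\dagger\,b_{A\setminus I}.
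$$
Put $Y_I=\sum_{A\supseteq I,\,|A|=j}\overline{v_A}\,\theta(I,A)\,b_{A\setminus I}$. Since $j$ is even,
\begin{equation}\label{eq:wick}
R^\dagger R=\sum_{s=0}^j(-1)^s\sum_{|I|=|J|=s}\det\Gamma_{I,J}\;Y_J^\dagger Y_I .
\end{equation}
The term $s=0$ is $RR^\dagger$. The term $s=j$ is a scalar. All terms with $s<j$ annihilate $\psi$, so this scalar is $\ex{R^\dagger R}=\sigma_j^2$.

Now let $0<s<j$. The matrix $(\det\Gamma_{I,J})_{I,J}$ is the $s$th exterior power of $\Gamma$, so its norm is at most $2^s$. The expectation in $\phi$ of the $s$th term of~\eqref{eq:wick} therefore has modulus at most $2^s\sum_{|I|=s}\Vert Y_I\phi\Vert^2$. By Cauchy--Schwarz,
$$
\Vert Y_I\phi\Vert^2\le\Big(\sum_{A\supseteq I}|v_A|\Big)\sum_{A\supseteq I}|v_A|\,\Vert b_{A\setminus I}\phi\Vert^2\le\sum_{A\supseteq I}|v_A|\sum_{p\in A}\Vert b_p\phi\Vert^2 .
$$
The last step uses~\eqref{eq:strength}, which applies because $I\ne\emptyset$, and~\eqref{eq:onefactor}, which applies because $A\setminus I\ne\emptyset$. Each $A$ contains $\binom js$ sets $I$. Using~\eqref{eq:strength} and~\eqref{eq:frame} again,
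$$
\sum_{|I|=s}\Vert Y_I\phi\Vert^2\le\binom js\sum_p\Vert b_p\phi\Vert^2=2\binom js\langle\phi|\N|\phi\rangle .
$$
Since $\sum_s2^s\binom js=3^j\le3^k$, the proposition follows.
\end{proof}

The next proposition is where the positivity of $G$ enters. Its proof is the pinching inequality~\cite{Hay02}.

\begin{proposition}\label{prop:pinch}
We have $0\preceq G\preceq(k+1)(\mu+2\N)$. In particular, $\Vert P_rGP_r\Vert\le(k+1)(\mu+2r)$ for $r\ge0$.
\end{proposition}
\begin{proof}
Let $\omega=e^{2\pi i/(k+1)}$. If a monomial changes $\N$ by $s$, conjugation by $\omega^{l\N}$ multiplies it by $\omega^{ls}$. All monomials in~\eqref{eq:decomp} have $|s|\le k$, so
$$
\sum_{l=0}^k\omega^{l\N}\,G\,\omega^{-l\N}=(k+1)(\mu+M_0).
$$
Every summand is positive semidefinite, and the summand $l=0$ is $G$. Finally, $M_0\preceq2\N$ by Proposition~\ref{prop:mixed}.
\end{proof}

We now bound the variance of $\nu$, which is $\sum_j\sigma_j^2$, in terms of its mean.

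\begin{proposition}\label{prop:variance}
For every $j$, $\sigma_j^2=O(\mu+1)$.
\end{proposition}
\begin{proof}
We may assume that $\sigma_j^2>2Kk\mu$. Let $m=\lfloor\mu\rfloor$. Starting from $\phi_0=\psi$, define for $0\le l\le m$
$$
\alpha_l=\Vert R_j\phi_l\Vert,\qquad\phi_{l+1}=R_j\phi_l/\alpha_l .
$$
We show by induction that $\alpha_l^2\ge(l+1)\sigma_j^2/2$, which also shows that these vectors are well defined. The case $l=0$ is clear. Let $1\le l\le m$. The unit vector $\phi_l$ has exactly $jl$ excitations, and
$$
\Vert R_j^\dagger\phi_l\Vert\ge|\langle\phi_{l-1}|R_j^\dagger|\phi_l\rangle|=\alpha_{l-1}.
$$
Since $Kjl\le Kk\mu<\sigma_j^2/2$, Proposition~\ref{prop:boson} gives
$$
\alpha_l^2\ge\alpha_{l-1}^2+\sigma_j^2-Kjl\ge\alpha_{l-1}^2+\sigma_j^2/2 .
$$
This completes the induction. As $m+1\ge(\mu+1)/2$, we obtain $\alpha_m^2\ge(\mu+1)\sigma_j^2/4$.

For an upper bound, note that the excitation numbers of $\phi_{m+1}$ and $\phi_m$ differ by $j$. So by~\eqref{eq:decomp},
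$$
\alpha_m=\langle\phi_{m+1}|R_j|\phi_m\rangle=\langle\phi_{m+1}|G|\phi_m\rangle-\langle\phi_{m+1}|M|\phi_m\rangle .
$$
Both vectors have at most $r=k(m+1)$ excitations. Propositions~\ref{prop:pinch} and~\ref{prop:mixed} give $\alpha_m\le(k+1)(\mu+2r)+2r=O(\mu+1)$. Comparing the two bounds on $\alpha_m$ proves the proposition.
\end{proof}

The promise is used only in the following step.

\begin{proposition}\label{prop:mean}
If the overlap is at least $\chi$, then $\mu=O(L)$.
\end{proposition}
\begin{proof}
Since $P_rR_j=R_jP_{r-j}$, we have $\Vert R_j^\dagger P_r\Vert=\Vert R_jP_{r-j}\Vert$. Proposition~\ref{prop:boson} therefore gives, for $r\ge0$,
$$
\Vert R_jP_r\Vert^2\le\Vert R_jP_{r-j}\Vert^2+\sigma_j^2+Kr .
$$
Iterating at most $r+1$ times, we get $\Vert R_jP_r\Vert^2\le(r+1)(\sigma_j^2+Kr)$. The same bound holds for $\Vert R_j^\dagger P_r\Vert^2$. Also $\Vert MP_r\Vert\le2(r+k)$ by Proposition~\ref{prop:mixed}. Together with Proposition~\ref{prop:variance}, these bounds give
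$$
\Vert VP_r\Vert=O\big(\sqrt{(\mu+1)(r+1)}+r+1\big).
$$

Let $m=\lceil L\rceil$. Each application of $V$ adds at most $k$ excitations, so $\Vert V^m\psi\Vert\le\Vert VP_{km}\Vert^m$. On the other hand, $V=-\mu$ on the ground space, so $\Vert V^m\psi\Vert\ge\mu^m\chi\ge(\mu/e)^m$. Taking $m$th roots,
$$
\mu=O\big(\sqrt{(\mu+1)m}+m\big),
$$
and hence $\mu=O(m)=O(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
The vector $G^l\psi$ has at most $kl$ excitations. Thus $G^l\psi=P_{kl}GP_{kl}\,G^{l-1}\psi$, and Proposition~\ref{prop:pinch} gives
$$
\ex{G^m}\le\Vert G^m\psi\Vert\le\big(2k(k+1)\big)^m\prod_{l=1}^m\Big(\frac{\mu}{2k}+l\Big).
$$
Let $\beta_0=1/(4k(k+1))$. By the binomial series,
$$
\int e^{\beta_0x}\,d\nu\le\sum_{m\ge0}\frac{2^{-m}}{m!}\prod_{l=1}^m\Big(\frac{\mu}{2k}+l\Big)=2^{1+\mu/(2k)}.
$$
By Proposition~\ref{prop:mean}, this is $e^{O(L)}$. In the original units $\beta_0=1/(4k(k+1)3^kg)$. The integral can only decrease when $\beta_0$ is decreased, so the theorem holds for a large enough $C_0$.
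\end{proof}

\begin{remark*}
Suppose that $H$ conserves particle number and $\psi$ is a Slater determinant. Then all our results also hold with $E_0$ and $\Pi$ taken within the particle number sector of $\psi$. Indeed, the $d_i^\dagger$ can be chosen to create particles or holes, so $\N$ preserves the sector. Each $R_j\psi$ lies in the sector, so $R_j$ is a combination of products of the $d_i^\dagger$ with zero net charge, and it preserves the sector too. Proposition~\ref{prop:pinch} holds on the sector, and we apply it only to vectors in the sector.
\end{remark*}

\appendix

\section{Proof of Lemma~\ref{lem:inverse}}\label{app:inverse}

We recall the statement.
\begin{lemma*}
For every $\beta>0$ and all integers $q,t\ge1$, there is a real polynomial $\ell$ of degree at most $t$ such that $\ell(0)=1$ and $\ell(x)^2\le e^{\beta x}\big(2q^2/(\beta tx)\big)^q$ for all $x>0$.
\end{lemma*}
\begin{proof}
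Let $s=\lceil t/q\rceil$, and let $f$ be the Laguerre polynomial of degree $s$. It satisfies~\cite[Section 5.1]{Sze75}
$$
yf''+(1-y)f'+sf=0,\qquad f(0)=1,\qquad\int_0^\infty e^{-y}f^2\,dy=1 .
$$
The differential equation gives $f'(0)=-s$ and $(ye^{-y}f')'=-se^{-y}f$. Integrating by parts, we get $\int_0^\infty ye^{-y}(f')^2\,dy=s$.

As in Sonin's classical method, consider $F(y)=e^{-y}\big(sf^2+y(f')^2\big)$. By the differential equation,
$$
F'(y)=e^{-y}\big((y-1)(f')^2-sf^2\big)\le ye^{-y}(f')^2 .
$$
Hence $F(y)\le F(0)+s=2s$ for all $y\ge0$. The polynomial $\varphi=-f'/s$ therefore has degree $s-1$ and satisfies
$$
\varphi(0)=1,\qquad\varphi(y)^2\le\frac{2e^y}{sy}\quad\text{for }y>0 .
$$
Take $\ell(x)=\varphi(\beta x/q)^q$. Its degree is $q(s-1)\le t$, and $\ell(x)^2\le e^{\beta x}\big(2q/(s\beta x)\big)^q$. Since $s\ge t/q$, the lemma follows.
\end{proof}

\section{Tightness of Theorem~\ref{thm:krylov}}\label{app:tight}

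The following theorem shows that degree $\Omega(gL^2/\epsilon)$ can be necessary. The example is a perturbation of the Lieb--Mattis antiferromagnet~\cite{LM62}.

\begin{theorem*}
Let $0<\epsilon\le1/5$, and let $N$ be even and sufficiently large in terms of $\epsilon$. There is a $2$-local Hamiltonian on $2N$ qubits with $g\le3/2$ such that $\psi=|0^{2N}\rangle$ has overlap at least $\exp(-13\sqrt{\epsilon N})$, and $E_t>E_0+\epsilon$ for all $t\le N/16$.
\end{theorem*}
\begin{proof}
Let $\lambda=5\epsilon\le1$, and define
$$
a_w=\frac{(w+1)(N-w)}{N},\qquad U_w=-\frac{4\lambda\,w(N-w)}{N^2},\qquad\Phi(w)=a_{w-1}+a_w+U_w .
$$
Note that $a_{-1}=a_N=0$ and $\Phi(w)=1+(2-4\lambda/N)\,w(N-w)/N$.

Split the qubits into two sets $A$ and $B$ of size $N$. Let $W_A$ be the Hamming weight on $A$, and let $J_A=\sum_{j\in A}|1\rangle\langle0|_j$. Define $W_B$ and $J_B$ in the same way, and put
$$
H=\tfrac12\big(\Phi(W_A)+\Phi(W_B)\big)-\tfrac1N\big(J_AJ_B+J_A^\dagger J_B^\dagger\big).
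$$
We have
$$
W_A(N-W_A)=\sum_{\{i,j\}\subseteq A}\frac{1-Z_iZ_j}{2},\qquad
J_AJ_B+J_A^\dagger J_B^\dagger=\sum_{i\in A,\,j\in B}\frac{X_iX_j-Y_iY_j}{2}.
$$
So $H$ is $2$-local with $g\le3/2$.

Let $|w,w'\rangle$ be the normalized uniform superposition of the strings with $W_A=w$ and $W_B=w'$. Then $J_AJ_B|w,w'\rangle=N\sqrt{a_wa_{w'}}\,|w+1,w'+1\rangle$. The span of the vectors $|w,w\rangle$ is invariant under $H$, and for real $f$ the quadratic form of $H$ at $\sum_wf_w|w,w\rangle$ is
$$
\mathcal E(f)=\sum_{w=0}^{N-1}a_w(f_{w+1}-f_w)^2+\sum_{w=0}^NU_wf_w^2 .
$$

We first check that this span contains a ground state. The off-diagonal entries of $H$ are nonpositive, so some ground state is nonnegative. Average it over the permutations of $A$ and of $B$, and project it onto one value $d$ of the conserved quantity $W_B-W_A$. By symmetry we may take $d\ge0$. We get a ground state $\sum_wf_w|w,w+d\rangle$ with $f\ge0$. Since $2\sqrt{a_wa_{w+d}}\le a_w+a_{w+d}$, its energy is at least the average of $\mathcal E(f)$ and $\mathcal E(f_{\cdot-d})$, where both vectors are padded with zeros. Hence $E_0$ is the minimum of $\mathcal E$ on unit vectors.

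Clearly $E_0\ge-\lambda$. The constant vector gives $E_0\le-\frac{2\lambda}{3}\cdot\frac{N-1}{N}\le-\lambda/2$. If $\ell$ has degree $t\le N/16$, then $\ell(H)\psi$ is supported on $w\le N/16$, where $U_w\ge-\lambda/4$. Thus $E_t-E_0\ge\lambda/4>\epsilon$.

It remains to bound the overlap. Let $f$ be the positive unit vector minimizing $\mathcal E$. It is unique by the Perron--Frobenius theorem, so $f_w=f_{N-w}$. Put $\rho_w=a_w(f_{w+1}/f_w-1)$ for $0\le w<N$. The eigenvalue equation and the bound $U_w-E_0\le\lambda$ give $\rho_0\le\lambda$ and
$$
\rho_w\le\frac{a_{w-1}\,\rho_{w-1}}{a_{w-1}+\rho_{w-1}}+\lambda\qquad\text{for }1\le w<N .
$$
We claim that $\rho_w\le2\sqrt{\lambda(w+1)}$. This holds for $w=0$. The function $a\rho/(a+\rho)$ is increasing in $\rho>-a$, and nondecreasing in $a>0$. Since $a_{w-1}\le w$, induction gives
$$
\rho_w\le2\sqrt{\lambda w}-\frac{4\lambda w}{w+2\sqrt{\lambda w}}+\lambda\le2\sqrt{\lambda w},
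$$
which proves the claim.

For $w<N/2$ we have $a_w\ge(w+1)/2$, and so $f_{w+1}/f_w\le1+4\sqrt{\lambda/(w+1)}$. Multiplying these ratios and using the symmetry of $f$, we obtain
$$
(N+1)^{-1/2}\le\max_wf_w\le f_0\exp\big(8\sqrt{\lambda N/2}\big)=f_0\exp\big(\sqrt{160\,\epsilon N}\big).
$$
The overlap is at least $f_0$, which is at least $\exp(-13\sqrt{\epsilon N})$ for large $N$.
\end{proof}

\end{document}
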